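\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rmax}{\mathcal{R}_{\max}}
\newcommand{\Rlist}{\mathcal{R}_{\mathrm{list}}}
\newcommand{\Ravg}{\mathcal{R}_{\mathrm{avg}}}
\newcommand{\eps}{\varepsilon}

\title{On the maximal-error capacity region of multiple-access channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A code for a two-user multiple-access channel has maximal error at most $\eps$ if every pair of codewords is decoded correctly with probability at least $1-\eps$. We determine the maximal-error capacity region, in single-letter form and with a strong converse, for every channel that has distinct rows and whose output reveals one of the inputs. This extends a theorem of Ahlswede and Cai from deterministic channels and list codes to noisy channels and ordinary codes. We also prove a limiting formula for all channels with distinct rows, and a single-letter formula for the sum capacity on an open set of channels.
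\end{abstract}

\section{Introduction}

The multiple-access channel was first analysed by Ahlswede \cite{Ah71} and Liao \cite{Liao}. It is a stochastic matrix $W$ whose rows $W_{xy}$, indexed by $(x,y)\in\cX\times\cY$, are distributions on an output alphabet $\cZ$. All alphabets are finite. When the senders transmit words $a\in\cX^n$ and $b\in\cY^n$, the output has law $W_{ab}=\prod_i W_{a_ib_i}$. An \textit{$(n,\ell,\eps)$-code} consists of nonempty sets $\cA\subset\cX^n$, $\cB\subset\cY^n$ and, for each $z\in\cZ^n$, a list $L(z)$ of at most $\ell$ pairs, such that
$$W_{ab}\big(\{z:(a,b)\in L(z)\}\big)\ge 1-\eps\qquad\text{for every }(a,b)\in\cA\times\cB.$$
Its rates are $\frac1n\log|\cA|$ and $\frac1n\log|\cB|$, with logarithms to base $2$. The \textit{maximal-error capacity region} $\Rmax$ is the closure of the set of rate pairs achievable with $\ell=1$ and $\eps\to0$. Allowing $\ell=2^{o(n)}$ gives a region $\Rlist$. Both are convex, by concatenation.

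If the error probability is averaged over $\cA\times\cB$, one obtains the region $\Ravg$, which was determined in \cite{Ah71,Liao}. For a single sender the two error criteria give the same capacity, since bad codewords can be deleted. For two senders the good pairs need not contain a large product set, and Dueck \cite{Dueck} showed in 1978 that $\Rmax\ne\Ravg$ for his \textit{contraction channel}. Determining $\Rmax$ has remained an open problem; see for example the discussion by Kosut \cite{Kosut}. The gap disappears when an encoder may randomize (Cai \cite{Cai}), or when the encoders are given a suitable negligible amount of cooperation (Noorzad, Effros and Langberg \cite{NEL}).

For deterministic encoders, the closest earlier result is due to Ahlswede and Cai \cite{AC}. Call $W$ \textit{semi-noisy} if the second input is a function of the output. In 2002 they determined $\Rlist$ for all \textit{deterministic} semi-noisy channels. That class contains Dueck's channel, and also the switching channel of Vanroose \cite{Vanroose}, for which $\Rmax=\Ravg$. To our knowledge, no corresponding result was available for noisy channels, with or without lists.

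Our answers are expressed through couplings. Let $P$ and $Q$ be distributions on $\cX$ and $\cY$. Let $(X,Y)$ range over all couplings of $P$ and $Q$, and let $Z$ be the channel output. Put
$$J_1(P,Q)=\min I[X;Y,Z],\qquad J_2(P,Q)=\min I[Y;X,Z],$$
$$J_{12}(P,Q)=\min\big(I[X;Y]+I[X,Y;Z]\big),$$
where the three minima are taken separately. For $\mu>0$ put
$$C_\mu=\sup_{P,Q}\big(J_1(P,Q)+\mu H(Q)\big).$$
We say that $W$ has \textit{distinct rows} if $W_{xy}\neq W_{x'y'}$ whenever $(x,y)\ne(x',y')$. Our main result settles the problem for semi-noisy channels with this property.

\begin{theorem}\label{thm_main}
Let $W$ be semi-noisy. Then $\Rlist$ is the closed convex hull of the rectangles
$$0\le R_1\le J_1(P,Q),\qquad 0\le R_2\le H(Q),$$
taken over all $P$ and $Q$. If $W$ has distinct rows, then $\Rmax$ is the same set. Moreover, for all $\mu>0$, $\eps<1$ and $n\ge2$, every $(n,\ell,\eps)$-code satisfies
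\begin{equation}\label{eq_strong}
\log|\cA|+\mu\log|\cB|\le nC_\mu+\log\ell+O(\sqrt n\log n),
\end{equation}
where the implied constant depends only on $W$ and $\eps$.
\end{theorem}

Thus the region does not grow when any fixed error probability below $1$ is tolerated. In Section \ref{sec_dueck} we evaluate it for a family of noisy contraction channels, and we attain it with zero error for Dueck's original channel.

The same quantities describe general channels. Let $\mathcal{P}(W)$ be the union, over $P$ and $Q$, of the pentagons
$$0\le R_1\le J_1(P,Q),\qquad 0\le R_2\le J_2(P,Q),\qquad R_1+R_2\le J_{12}(P,Q).$$
Write $W^k$ for $k$ independent uses of $W$.

\begin{theorem}\label{thm_limit}
For every $W$, the region $\Rlist$ is the closure of $\bigcup_{k\ge1}\frac1k\mathcal{P}(W^k)$. If $W$ has distinct rows, then $\Rmax=\Rlist$.
\end{theorem}

Semi-noisy channels form a set of measure zero. Our last theorem shows that $k=1$ already gives the sum capacity on a set with nonempty interior. Let $\cX$ and $\cY$ be nontrivial abelian groups, and let $\cZ=\cX\times\cY$. Let $N=(N_1,N_2)$ have a strictly positive law $\nu$ on $\cZ$, with no vanishing Fourier coefficient, and suppose that $N_1,N_2$ are not independent. An example is $\nu=(0.7,0.1,0.1,0.1)$ on $\mathbb{Z}_2^2$. Let $W^0$ be the channel $Z=(X,Y)+N$.

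\begin{theorem}\label{thm_open}
For every channel $W$ sufficiently close to $W^0$,
$$\max_{(R_1,R_2)\in\Rmax}(R_1+R_2)=\max_{P,Q}J_{12}(P,Q).$$
Every neighbourhood of $W^0$ contains a nonempty open set of channels for which this is strictly less than the average-error sum capacity.
\end{theorem}

\section{The proof}

We use the standard facts about entropy, relative entropy $D(\cdot\|\cdot)$ and types from \cite{CK}, and we write $h$ for the binary entropy function. Theorems \ref{thm_main} and \ref{thm_limit} rest on three lemmas. The first is a dual form of $C_\mu$ that holds for each input letter separately, so that it can be multiplied along a word.

\begin{lemma}\label{lem_dual}
For every distribution $Q$ on $\cY$ there are a distribution $t$ on the support of $Q$ and distributions $T_y$ on $\cZ$ such that
$$\sum_y t(y)\,Q(y)^{\mu}\,2^{-D(W_{xy}\|T_y)}\ge 2^{-C_\mu}\qquad\text{for every }x\in\cX.$$
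\end{lemma}

\begin{proof}
Let $P$ be a distribution on $\cX$, and let $K$ be a stochastic matrix from $\cX$ to the support of $Q$. With $(X,Y)$ distributed as $P(x)K(y|x)$, put
$$\Phi(P,K)=I[X;Y,Z]-\mu\,\mathbb{E}\log Q(Y).$$
This function is continuous, concave in $P$ and convex in $K$. For each $P$, a coupling that attains $J_1(P,Q)$ supplies a matrix $K$ with $\Phi(P,K)=J_1(P,Q)+\mu H(Q)\le C_\mu$. By the minimax theorem, there is a single $K$ with $\Phi(P,K)\le C_\mu$ for all $P$.

Fix this $K$ and let $P$ maximize $\Phi(\cdot,K)$. Write the resulting law of $(Y,Z)$ as $t(y)T_y(z)$, with $T_y$ arbitrary if $t(y)=0$. The derivative of $\Phi(\cdot,K)$ at $P$ towards the point mass at $x$ is nonpositive. This says that
$$\sum_y K(y|x)\left(\log\frac{K(y|x)}{t(y)}+D(W_{xy}\|T_y)-\mu\log Q(y)\right)\le\Phi(P,K)\le C_\mu .$$
Jensen's inequality now gives
$$\log\sum_y t(y)Q(y)^\mu2^{-D(W_{xy}\|T_y)}\ge\sum_yK(y|x)\log\frac{t(y)Q(y)^\mu2^{-D(W_{xy}\|T_y)}}{K(y|x)}\ge -C_\mu. \qedhere$$
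\end{proof}

The second lemma is a random coding argument. The three exponents in it are familiar from the average-error analysis of Liu and Hughes \cite{LH}. Here we must control every pair of codewords, whatever its joint type.

\begin{lemma}\label{lem_list}
Let $0<R_1<J_1(P,Q)$, $0<R_2<J_2(P,Q)$ and $R_1+R_2<J_{12}(P,Q)$. Then there is a constant $k$ such that, for all large $n$, there is an $(n,k^2,o(1))$-code with $|\cA|\ge2^{nR_1}/k$ and $|\cB|\ge 2^{nR_2}/k$.
\end{lemma}

\begin{proof}
Choose types $P_n\to P$ and $Q_n\to Q$, and let $m_j=\lceil2^{nR_j}\rceil$. Independently draw words $a^1,\dots,a^{m_1}$ uniformly from the type class of $P_n$, and words $b^1,\dots,b^{m_2}$ uniformly from that of $Q_n$.

Call a triple $(a,b,z)$ \textit{typical} if its joint type is within $\ell_1$-distance $n^{-1/3}$ of $V(x,y)W_{xy}(z)$, where $V$ is the joint type of $(a,b)$. By Chebyshev's inequality, for any $(a,b)$ the channel output forms a typical triple with probability $1-O(n^{-1/3})$.

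Suppose $(a,b,z)$ is typical and $a,b$ have types $P_n,Q_n$. By compactness, its joint type satisfies
$$I[X;Y,Z]\ge J_1-o(1),\qquad I[Y;X,Z]\ge J_2-o(1),$$
$$I[X;Y]+I[X,Y;Z]\ge J_{12}-o(1).$$
The left-hand sides are the exponents of the probability of obtaining this joint type when, respectively, $a$ alone, $b$ alone, or both words are drawn at random. There are polynomially many types. Hence, in these three situations, the probability of a typical triple is at most $p_1$, $p_2$ or $p_{12}$, where
$$m_1p_1,\quad m_2p_2,\quad m_1m_2p_{12}\ \le\ 2^{-\gamma n}$$
for some $\gamma>0$ and all large $n$.

For $z\in\cZ^n$, let $G_z$ be the bipartite graph that joins $i$ to $j$ when $(a^i,b^j,z)$ is typical. A given vertex has degree at least $k$ with probability at most $2^{-\gamma nk}$, as we see by conditioning on its word. Disjoint edges are independent, so $G_z$ has a matching of size $k$ with probability at most $(m_1m_2p_{12})^k\le2^{-\gamma nk}$. Choose the constant $k$ so that $|\cZ|^n(m_1+m_2+1)2^{-\gamma nk}<1$ for all large $n$. Then there is an outcome in which every $G_z$ has maximum degree and matching number less than $k$. By K\H{o}nig's theorem, each $G_z$ has fewer than $k^2$ edges, and we let $L(z)$ consist of the corresponding pairs of words.

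Finally, no word is drawn $k$ times by the same sender. Indeed, every pair $(a^i,b^j)$ is typical with some $z$, so such a repetition would create a vertex of degree at least $k$. This gives the stated sizes.
\end{proof}

The third lemma removes the list. Pernice, Sprumont and Wootters \cite{PSW} also combine list decoding with a growing minimum distance, for linear codes on the $q$-ary symmetric channel. Our argument uses random sampling in place of linearity.

\begin{lemma}\label{lem_unique}
Suppose $W$ has distinct rows and $\ell$ is fixed. Given $(n,\ell,o(1))$-codes in which $|\cA|$ and $|\cB|$ grow exponentially, there are $(n,1,o(1))$-codes with codebooks of sizes $2^{-o(n)}|\cA|$ and $2^{-o(n)}|\cB|$.
\end{lemma}

\begin{proof}
By greedy selection, at the cost of a factor $2^{O(\sqrt n\log n)}$, we may assume that both codebooks have minimum Hamming distance at least $\sqrt n$. Remove from the lists all pairs outside $\cA\times\cB$.

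Fix a transmitted pair $(a,b)$. Define the \textit{weight} of $a'\in\cA$ to be the probability, under $W_{ab}$, that $a'$ is the first word of some pair in $L(Z)$. Define the weights of words of $\cB$ in the same way. In each codebook the weights sum to at most $\ell$. Call a word \textit{light} for $(a,b)$ if its weight is at most $n^{-2}$, and \textit{heavy} otherwise. Each codebook has at most $\ell n^2$ heavy words.

Now retain each word of $\cA$ and of $\cB$ independently with probability $1/n$. Let $\sigma$ be the total weight of the retained light words of $\cA$. Since $e^s\le1+2s$ on $[0,1]$, we have $\mathbb{E}\,e^{n^2\sigma}\le e^{2n\ell}$, and therefore
$$\mathbb{P}[\sigma\ge n^{-1/2}]\le\exp(2n\ell-n^{3/2}).$$
The same bound holds for $\cB$, and there are only exponentially many pairs $(a,b)$. So there is an outcome in which, for every $(a,b)$, both totals are below $n^{-1/2}$, and at least a fraction $1/(2n)$ of each codebook is retained.

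Decode $z$ to a pair of largest likelihood among the retained pairs in $L(z)$. Suppose a retained pair $(a,b)$ is sent. An error requires one of three events. The first is $(a,b)\notin L(Z)$, which has probability $o(1)$. The second is that some retained light word occurs in $L(Z)$, which has probability at most $2n^{-1/2}$. The third is that $W_{a'b'}(Z)\ge W_{ab}(Z)$ for some pair $(a',b')\ne(a,b)$ of heavy words. Since the rows are distinct,
$$\beta=\max_{(x,y)\ne(x',y')}\sum_z\sqrt{W_{xy}(z)W_{x'y'}(z)}<1.$$
Two different pairs of codewords differ in at least $\sqrt n$ positions. By the Bhattacharyya bound, the third event has probability at most $\ell^2n^4\beta^{\sqrt n}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
Lemma \ref{lem_list} shows that every point of $\mathcal{P}(W)$ with positive coordinates lies in $\Rlist$. By Lemma \ref{lem_unique}, it lies in $\Rmax$ when the rows are distinct. For a point $(R_1,0)$, the independent coupling gives $R_1\le J_1\le\max_y I[X;Z|Y=y]$. Such a point is achieved by a single-user code together with a constant second word. Points $(0,R_2)$ are treated symmetrically. If $W$ has distinct rows then so does $W^k$, so the same conclusions hold for $\frac1k\mathcal{P}(W^k)$.

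Conversely, take an $(n,\ell,\eps)$-code, and let $(X,Y)$ be \textit{any} coupling of the uniform distributions on $\cA$ and $\cB$. The error probability is at most $\eps$ under this coupling, so Fano's inequality gives
$$H[X,Y|Z]\le\eta:=1+\log\ell+\eps n\log(|\cX||\cY|).$$
Hence $I[X;Y,Z]\ge\log|\cA|-\eta$ and $I[Y;X,Z]\ge\log|\cB|-\eta$. Also
$$I[X;Y]+I[X,Y;Z]=H[X]+H[Y]-H[X,Y|Z]\ge\log(|\cA||\cB|)-\eta.$$
So the positive parts of $\log|\cA|-\eta$ and $\log|\cB|-\eta$ form a point of $\mathcal{P}(W^n)$. When $\ell=2^{o(n)}$ and $\eps\to0$ we have $\eta=o(n)$, which finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
For a semi-noisy channel, every coupling satisfies
$$I[Y;X,Z]=H[Y],\qquad I[X;Y]+I[X,Y;Z]=I[X;Y,Z]+H[Y].$$
The pentagons in $\mathcal{P}(W)$ are therefore the rectangles in the statement, and Theorem \ref{thm_limit} gives achievability. Their closed convex hull is the set of nonnegative pairs with $R_1+\mu R_2\le C_\mu$ for all $\mu>0$. So it remains to prove \eqref{eq_strong}.

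For each proper prefix $v$ of a word of $\cB$, let $Q^v$ be the law of the next letter of a uniformly random word of $\cB$ that begins with $v$. Apply Lemma \ref{lem_dual} to $Q^v$ to obtain $t^v$ and $T^v_y$. Replace each $T^v_y$ by its mixture with the uniform distribution on $\cZ$, with weights $1-1/n$ and $1/n$. The inequality of the lemma then holds with right-hand side $(1-1/n)2^{-C_\mu}$. For $b\in\cB$, write $b_{<i}=(b_1,\dots,b_{i-1})$ and define
$$t(b)=\prod_{i=1}^n t^{b_{<i}}(b_i),\qquad T_b=\prod_{i=1}^nT^{b_{<i}}_{b_i},\qquad d(a,b)=D(W_{ab}\|T_b).$$
Then $t$ is a probability distribution on $\cB$. Also $\prod_iQ^{b_{<i}}(b_i)=1/|\cB|$ for every $b\in\cB$. Thus, for any $a\in\cX^n$,
$$|\cB|^{-\mu}\sum_{b\in\cB}t(b)2^{-d(a,b)}=\sum_{b\in\cB}\prod_{i=1}^n t^{b_{<i}}(b_i)\,Q^{b_{<i}}(b_i)^\mu\,2^{-D(W_{a_ib_i}\|T^{b_{<i}}_{b_i})}.$$
Sum first over $b_n$, then over $b_{n-1}$, and so on, using the lemma at each step. Since $(1-1/n)^n\ge1/4$, we obtain
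\begin{equation}\label{eq_row}
\sum_{b\in\cB}t(b)2^{-d(a,b)}\ge\tfrac14|\cB|^\mu2^{-nC_\mu}\qquad\text{for every }a\in\cA.
\end{equation}

Next we bound the sums over $a$. Let $E_{ab}=\{z:(a,b)\in L(z)\}$. Under $W_{ab}$, the variable $\log(W_{ab}(Z)/T_b(Z))$ has mean $d(a,b)$. It is a sum of $n$ independent terms, each $O(\log n)$ in absolute value because of the mixing step. By Chebyshev's inequality there is $\Delta=O(\sqrt n\log n)$, independent of $a$ and $b$, such that it exceeds $d(a,b)+\Delta$ with probability at most $(1-\eps)/2$. As $W_{ab}(E_{ab})\ge1-\eps$, it follows that
$$T_b(E_{ab})\ge\frac{1-\eps}{2}\,2^{-d(a,b)-\Delta}.$$
Each $z$ lies in at most $\ell$ of the sets $E_{ab}$. Hence
\begin{equation}\label{eq_col}
\sum_{a\in\cA}2^{-d(a,b)}\le\frac{2\ell\,2^{\Delta}}{1-\eps}\qquad\text{for every }b\in\cB.
\end{equation}
Summing \eqref{eq_row} over $a$ and averaging \eqref{eq_col} with the weights $t(b)$, we conclude that
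$$|\cA||\cB|^\mu\le\frac{8\ell}{1-\eps}\,2^{nC_\mu+\Delta}.$$
This is \eqref{eq_strong}.
\end{proof}

\section{Channels near an additive channel}

When neither input is revealed, we need a coupling of the two whole codebooks. We use the technique with which Fang and Huang \cite{FH} bounded cancellative pairs of set families. One scales a product kernel to the required marginals, and then introduces a memoryless observation that makes the two words conditionally independent. Conditioning on all but one coordinate of such an observation also appears in Sha \cite{Sha}. The scaling is provided by the following theorem \cite{Sinkhorn}.

\begin{lemma}[Sinkhorn]\label{lem_sink}
Let $K$ be a matrix with positive entries, and let $p$ and $q$ be probability distributions on its rows and columns. There are nonnegative vectors $r$ and $s$ such that $r(a)s(b)K(a,b)$ has row sums $p$ and column sums $q$.
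\end{lemma}

For a distribution $V$ on $\cX\times\cY$, write $VW$ for the output law, and put $F(V)=I[X;Y]+I[X,Y;Z]$.

\begin{lemma}\label{lem_key}
Let $V^*$ be a positive distribution on $\cX\times\cY$ with marginals $P$ and $Q$. Put $c(x,y)=D(W_{xy}\|V^*W)$ and $\delta=1-2^{\min c-\max c}$. Suppose there are constants $C$ and $0<\tau\le1$, with $3\delta\le\tau$, such that
\begin{align}
V^*(x,y)&=P(x)Q(y)2^{C-c(x,y)}&&\text{for all }x,y,\label{eq_crit}\\
D(VW\|V^*W)&\ge\tau D(V\|V^*)&&\text{for all }V.\label{eq_sdpi}
\end{align}
Then any two distributions on $\cX^n$ and $\cY^n$ have a coupling with
$$I[X;Y]+I[X,Y;Z]\le nC.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem_sink} there is a coupling of the form
$$\mathbb{P}[X=a,Y=b]=r(a)s(b)\prod_iV^*(a_i,b_i).$$
Write $U_i=(X_i,Y_i)$. Independently for each $i$, let $M_i=U_i$ with probability $1-2^{c(U_i)-\max c}$, and let $M_i=*$ otherwise. This probability is at most $\delta$. For each value $m$, the expression $V^*(x,y)\,\mathbb{P}[M_i=m|U_i=(x,y)]$ is a function of $x$ times a function of $y$. For $m=*$ this follows from \eqref{eq_crit}, and for the other values it is immediate. Thus $X$ and $Y$ are independent given $M$.

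We compare this with the \textit{reference} experiment, in which the $U_i$ are independent with law $V^*$ and all other variables are produced by the same channels. Let $D[S]$ be the relative entropy of the actual law of $S$ with respect to its reference law, and let $D[S|S']=D[S,S']-D[S']$. By convexity,
\begin{equation}\label{eq_more}
D[S|S']\le D[S|S',S'']
\end{equation}
whenever $S$ and $S''$ are independent given $S'$ in the reference experiment.

Put $\Gamma=D[X,Y]-D[X]-D[Y]$. By \eqref{eq_crit} and the definition of $c$,
$$\Gamma=I[X;Y]-nC+\sum_i\mathbb{E}\,c(U_i),\qquad I[X,Y;Z]=\sum_i\mathbb{E}\,c(U_i)-D[Z].$$
It therefore suffices to show that $\Gamma\le D[Z]$. In both experiments $X$ and $Y$ are independent given $M$, so
$$D[X,Y]=D[X,Y,M]=D[X,M]+D[Y,M]-D[M].$$
Hence $\Gamma\le D[M|X]+D[M|Y]$.

Let $M_{-i}$ denote $M$ without its $i$th coordinate. Given $M_{-i}$, the law of $(X,Y)$ has the form $\tilde r(a)\tilde s(b)V^*(a_i,b_i)$. So the law of $Y_i$ given $(X,M_{-i})$ depends on $X$ only through $X_i$, and the same is true of the law of $M_i$. The chain rule and \eqref{eq_more} give
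$$D[M|X]\le\sum_iD[M_i|X,M_{-i}]=\sum_iD[M_i|X_i,M_{-i}].$$
We may generate $M_i$ by first erasing $U_i$ with probability $1-\delta$, and then applying a further channel. By data processing,
$$D[M_i|X_i,M_{-i}]\le\delta D[U_i|X_i,M_{-i}]\le\delta D[U_i|M_{-i}].$$
The same argument applies to $Y$, so
\begin{equation}\label{eq_gamma}
\Gamma\le2\delta\sum_iD[U_i|M_{-i}].
\end{equation}

Let $E^\sigma$ be obtained from $U$ by keeping each coordinate independently with probability $\sigma$, and erasing it otherwise. Put
$$g(\sigma)=D[E^\sigma]=\sum_{S\subset[n]}\sigma^{|S|}(1-\sigma)^{n-|S|}D[U_S].$$
Differentiating gives $g'(\sigma)=\sum_iD[U_i|E^\sigma_{-i}]$, as in the area theorem \cite{AKB}. For $\sigma\ge\delta$ we can generate $M_{-i}$ from $E^\sigma_{-i}$, by the same channel in both experiments. Then \eqref{eq_more} gives
$$D[U_i|M_{-i}]\le D[U_i|M_{-i},E^\sigma_{-i}]=D[U_i|E^\sigma_{-i}].$$
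Summing over $i$ and integrating over $\delta\le\sigma\le\tau$, we get
\begin{equation}\label{eq_area}
(\tau-\delta)\sum_iD[U_i|M_{-i}]\le g(\tau).
\end{equation}

Finally, let $S_i=(Z_1,\dots,Z_{i-1},E^\tau_{i+1},\dots,E^\tau_n)$. Applying \eqref{eq_sdpi} to the conditional law of $U_i$ given $S_i$ yields
$$D[Z_i|S_i]\ge\tau D[U_i|S_i]=D[E^\tau_i|S_i].$$
So replacing the coordinates of $E^\tau$ one at a time by those of $Z$ never decreases the relative entropy, and $g(\tau)\le D[Z]$. With \eqref{eq_gamma} and \eqref{eq_area}, this gives $\Gamma\le\frac{2\delta}{\tau-\delta}D[Z]\le D[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_open}]
Let $u$ be the uniform distribution on $\cX\times\cY$, and put $C^0=\log|\cZ|-H(\nu)$. For a character $\chi$ write $\hat\nu(\chi)=\sum_z\nu(z)\chi(z)$, and call $\chi$ \textit{mixed} if it is nontrivial on both factors. Let $V=u(1+\varphi)$, where $\varphi=\sum_{\chi\ne1}\varphi_\chi\chi$ is real and small. For the channel $W^0$ we have
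$$F(V)=C^0+\frac{1}{2\ln2}\left(\sum_{\chi\text{ mixed}}|\varphi_\chi|^2-\sum_{\chi\neq1}|\hat\nu(\chi)|^2|\varphi_\chi|^2\right)+O(\|\varphi\|^3).$$
Since $0<|\hat\nu(\chi)|<1$ for $\chi\ne1$, the point $u$ is a nondegenerate critical point of $F$ on the simplex. By the implicit function theorem, for each $W$ near $W^0$ the function $F$ has a critical point $V^*$, which depends smoothly on $W$ and equals $u$ at $W^0$. Let $P$ and $Q$ be its marginals.

Up to an additive constant, the gradient of $F$ at $V^*$ is $\log\frac{V^*(x,y)}{P(x)Q(y)}+c(x,y)$. Hence \eqref{eq_crit} holds, with $C=F(V^*)$. As $W\to W^0$, the function $c$ tends to a constant, so $\delta\to0$. The matrix $W^0$ is invertible. Pinsker's inequality and the bound $D(V\|V^*)=O(\|V-V^*\|^2)$ therefore give \eqref{eq_sdpi}, with one $\tau>0$ for all $W$ near $W^0$. Thus Lemma \ref{lem_key} applies. Together with Theorem \ref{thm_limit}, it gives $R_1+R_2\le C$ on $\Rmax$. Its case $n=1$ gives $J_{12}\le C$ for all pairs of marginals.

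On the couplings of $P$ and $Q$, the function $F=H(P)+H(Q)-H[X,Y|Z]$ is convex. So $V^*$ minimizes it, and $J_{12}(P,Q)=C$. For $W^0$, every coupling satisfies $H[X|Y,Z]\le H[N_1|N_2]$ and $H[Y|X,Z]\le H[N_2|N_1]$. With uniform marginals this gives
$$J_1+J_2\ge C^0+I[N_1;N_2]>C^0.$$
By compactness, $J_1(P,Q)+J_2(P,Q)>C$ for all $W$ near $W^0$. The pentagon of $(P,Q)$ then contains a point with $R_1+R_2=C$. The rows of $W$ are distinct, so this point lies in $\Rmax$. This proves the formula.

Near $u$, the Hessian of $F$ is positive definite on the span of the mixed characters. So $V^*$ is the unique minimizing coupling. If $V^*$ is not a product, then $C<F(P\times Q)$, and $F(P\times Q)=I[X,Y;Z]$ is a sum rate achievable under average error. The condition that $V^*$ is not a product is open in $W$. It remains to satisfy it arbitrarily near $W^0$.

Take a mixed character $\chi$, put $\psi=\operatorname{Re}\chi$, and let
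$$W_{xy}=u+\big(1+s\psi(x,y)\big)(W^0_{xy}-u).$$
Then $uW=u(1+s\,\nu*\psi)$. Working with natural logarithms, we find that the gradient of $F$ at $u$ is, up to a constant,
$$D(W_{xy}\|uW)=D(\nu\|u)+s\big(\kappa-|\hat\nu(\chi)|^2\big)\psi(x,y)+O(s^2),$$
where $\kappa=D(\nu\|u)+D(u\|\nu)$. Pinsker's inequality is strict for distinct distributions, so $\kappa>\|\nu-u\|_1^2\ge|\hat\nu(\chi)|^2$. The Hessian for $W^0$ is diagonal in the characters. It follows that $V^*=u(1+\rho s\psi+O(s^2))$ for some $\rho\ne0$. A product distribution within $O(s)$ of $u$ has mixed coefficients $O(s^2)$. Hence $V^*$ is not a product for small $s\ne0$.
\end{proof}

\section{Dueck's channel}\label{sec_dueck}

Let the first input be a pair of bits $X=(S,T)$, and let the second input be a bit $Y$. The receiver sees $(Y,S,T)$, except that when $S=Y$ the bit $T$ is erased with probability $\theta$. Up to the names of the letters, $\theta=1$ is the contraction channel of \cite{Dueck}.

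\begin{corollary}
For every $0\le\theta\le1$, the region $\Rmax$ of this channel consists of the nonnegative pairs that satisfy
$$R_1\le\log(2+2^{1-\theta})-\theta q,\qquad R_2\le h(q)$$
for some $0\le q\le\frac12$.
\end{corollary}

\begin{proof}
Let $\alpha=\mathbb{P}[S=1]$ and $q=\mathbb{P}[Y=1]$. Couple the inputs so that $\mathbb{P}[S\ne Y]=|\alpha-q|$, with $Y$ independent of $T$ given $S$. This shows that
$$J_1\le h(\alpha)+1-\theta+\theta|\alpha-q|.$$
Equality holds when $T$ is uniform and independent of $S$, because every coupling has $H[X|Y,Z]\le\theta\,\mathbb{P}[S=Y]\le\theta(1-|\alpha-q|)$. Since $\max_\alpha(h(\alpha)+\theta\alpha)=\log(1+2^\theta)$, we get
$$\max_PJ_1(P,Q)=\log(2+2^{1-\theta})-\theta\min\{q,1-q\}.$$
The region in the statement is closed and convex, as $h$ is concave. By Theorem \ref{thm_main} it equals $\Rlist$. For $\theta<1$ the rows are distinct, so it equals $\Rmax$.

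For $\theta=1$ we adapt the information-set construction of Tolhuizen \cite{Tol}. Let $k=\lfloor qn\rfloor$. A random $k\times k$ matrix over $\mathbb{F}_2$ is invertible with probability more than $1/4$. So there is a $k\times n$ matrix $G$ in which at least $\frac14\binom nk$ of the $k$-sets of columns are linearly independent. Let $\cB$ consist of the indicator vectors of these sets. Let $\cA$ consist of the words $(s,t)$ over the three letters $(0,0),(1,0),(1,1)$ that satisfy $Gt=w$, where $w$ is chosen so that $|\cA|\ge3^n2^{-k}$.

The receiver sees $b$ and $s$. If $b_i=0$, it also knows $t_i$, since either $t_i$ is shown or $s_i=t_i=0$. The equation $Gt=w$ then determines the remaining $k$ bits of $t$. Thus the rates $(\log3-q,h(q))$ are achieved with zero error.
\end{proof}

For $\theta=1$ this region coincides with Dueck's outer bound. Independent uniform inputs show that $(2-\theta/2,1)\in\Ravg$. At $R_2=1$, the maximal-error criterion therefore costs the first sender $2-\log(2+2^{1-\theta})$ bits per channel use, which is positive for every $\theta>0$.

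\section{Concluding Remarks}

We have determined $\Rmax$ in single-letter form for semi-noisy channels with distinct rows. The proof of \eqref{eq_strong} uses neither hypothesis, so that inequality is an outer bound for every multiple-access channel. For general channels we have only the limiting formula of Theorem \ref{thm_limit}, and we do not know how to recognize those for which one letter suffices.

Distinct rows are needed only to remove the list in Lemma \ref{lem_unique}. The assumption excludes most deterministic channels, where small maximal error means zero error. For Dueck's channel, linear algebra took the place of that lemma, but we see no such structure in general.

\begin{question}
Is $\Rmax=\Rlist$ for every semi-noisy channel, and in particular for every deterministic one?
\end{question}

\end{document}
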